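# Word Equations with Length Constraints, Systems of Translations, and Approximate Presburger Definability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The length abstraction of a word equation is the set of length vectors of its solutions. Lin and Majumdar showed that it need not be Presburger-definable, and Gambhir recently proved that word equations with length constraints are undecidable. We show that both obstacles disappear when lengths are measured with an arbitrarily small relative error. Given any Boolean combination of word equations and regular constraints, and any rational $\rho>1$, one can compute a Presburger-definable set that agrees with its length abstraction up to a factor $\rho$ in every coordinate. No restriction is placed on the equations. This gives an algorithm for arbitrary Presburger length constraints. It either correctly reports unsatisfiability, or returns an exact solution of the string constraints whose lengths are within a factor $\rho$ of satisfying the length constraint. The proof associates with a long solution a system of translations of real intervals, and extracts from each component of that system a way to pump the solution.

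## 1 Introduction

A word equation asks for strings that make two concatenations of variables and letters equal. Makanin [12] proved that solvability is decidable, and Schulz [14] added regular constraints on the variables. The problem is now known to be in PSPACE [13, 9].

String solvers must also handle linear constraints on the lengths of the variables. The natural approach is to compute the *length abstraction* of the equations, the set of length vectors of their solutions, in a decidable arithmetic. Lin and Majumdar [11] showed that Presburger arithmetic fails already for $xaby=yabx$. By accelerating loops of counter systems, they captured the length abstractions of regular-oriented equations in existential Presburger arithmetic with divisibility, and they conjectured the same for all quadratic equations. Day and Konefal obtained decidability for quadratic equations in two unknowns (see the account in [7]). Gambhir [7] then proved that the general problem is undecidable. So the exact length abstraction of an arbitrary equation cannot be computed in any such arithmetic.

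In this paper we show that it can be computed to any prescribed relative precision, and that Presburger arithmetic suffices. For every system of word equations with regular constraints and every $\rho>1$, we compute a semilinear set $S$ with two properties (Theorem 1):

- every length vector of a solution is within a factor $\rho$ of a point of $S$;
- every point of $S$ is within a factor $\rho$ of the length vector of a solution.

The error is relative in each coordinate separately, so a short variable is measured accurately even when other variables are far longer.

This yields a terminating procedure for the full theory of word equations, regular constraints and length constraints. The procedure is δ-complete, by analogy with the notion that Gao, Avigad and Clarke [8] introduced for undecidable theories of the reals. To our knowledge, it is the first general completeness guarantee of this kind for unrestricted equations with unrestricted length constraints. It does not follow from the description of solution sets as EDT0L languages [2]: the language $\{a^{2^n}: n\ge 0\}$ is EDT0L, and its lengths have no such approximation when $\rho<\sqrt2$.

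The proof has three ingredients. First, at a suitable scale, the constraints imposed by the equations are implied by finitely many families of parallel identifications that form a forest. Second, these families define a system of translations of real intervals. Each component of the system allows the solution to be pumped, and together the pumps reproduce its length vector. Third, the argument works in every model of Peano arithmetic. Finitely many pumping patterns therefore suffice, and they can be found by proof search.

Several ideas are borrowed. Changing exponents by solving linear equations goes back to Makanin and to Kościelski and Pacholski [10]. Treating blocks as letters is the basis of recompression [9]. Limits of solutions and their decomposition come from Rips's theory [1, 6], which Sela [15] applied to word equations. Our forest is an analogue of Gaboriau's independent generators [5], and our pumps are combinatorial Dehn twists. High powers in solutions of quadratic equations are studied in [3]. The scale is chosen by the usual energy-increment argument, and obtaining uniform bounds from nonstandard models follows A. Robinson and [4]. Our algorithm comes with no complexity bound.

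## 2 Preliminaries

**General notation:** Let $\rho>1$ be rational. Vectors $a,b\in\mathbb N^X$ are *$\rho$-close* if $a_x\le\rho b_x$ and $b_x\le\rho a_x$ for all $x$. Two sets are $\rho$-close if each member of either is $\rho$-close to a member of the other. For a nonnegative vector $a$, we write $\|a\|$ for its largest coordinate and $|a|$ for the sum of its coordinates. Semilinear sets are given by Presburger formulas.

**Words and monoids:** For a primitive word $p$, a word is *$p$-periodic* if it is a factor of a power of $p$. A *$p$-run* is a maximal occurrence of a $p$-periodic factor. Distinct $p$-runs overlap in fewer than $|p|$ letters. By the Fine–Wilf theorem, a $p$-run and a $p'$-run overlap in fewer than $|p|+|p'|$ letters if $p,p'$ are not conjugate.

For a finite monoid $M$, fix $\omega\ge1$ such that every $m^\omega$ is idempotent. We use the standard *stability* property of finite monoids: if $m'\in mM$ and $Mm'M=MmM$, then $m\in m'M$.

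**Word equations:** A *string formula* $E$ over a finite alphabet $A$ is a Boolean combination of word equations and regular constraints. Its satisfiability is decidable [12, 14]. For a subset $X_0$ of its variables $X$, put
$$\mathrm{Len}_{X_0}(E)=\{(|\sigma(x)|)_{x\in X_0} : \sigma \text{ solves } E\}.$$

A *system* consists of equations $x=yz$ between variables, a morphism $\mu:A^*\to M$ to a finite monoid, and a prescribed value of $\mu(\sigma(x))$ for each variable $x$. The *cut* of $x=yz$ is the boundary between $\sigma(y)$ and $\sigma(z)$ in $\sigma(x)$.

After auxiliary variables are projected away, every string formula is effectively equivalent to a finite disjunction of systems. To see this, guess the first difference in each negated equation, name the constants by singleton regular constraints, and name all intermediate products.

**Systems of translations:** Let $\Omega\subset\mathbb R$ be a finite union of bounded open intervals. A *system of translations* is a finite family of *generators*, each a translation from one open subinterval of $\Omega$ onto another. These two intervals are its *bases*. Bases are regarded as distinct objects even if they coincide as sets. Each orbit is a graph, with an edge from $a$ to $\varphi(a)$ for every generator $\varphi$ defined at $a$.

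We use Imanishi's theorem in the following form [6, Theorem 3.1]. After a finite invariant set is deleted, $\Omega$ is a disjoint union of finitely many invariant sets, called *components*, each a finite union of open intervals. A component is of one of two kinds:

- it is *minimal*: every orbit in it is dense in it;
- it is a *family of finite orbits*: its intervals have equal length and contain no endpoint of a base, and each of its orbits meets each of its intervals once.

**Nonstandard integers:** We sometimes work in a model of Peano arithmetic (PA). Words, graphs and sums are then coded by elements of the model, and elementary counting arguments apply to them. The word *finite* always means finite in the standard sense.

We write $a\ll b$ if $ka<b$ for all standard $k$, and $a=O(b)$ if $a\le kb$ for some standard $k$. If $a=O(b)$, then $\mathrm{st}(a/b)$ is the real number infinitely close to $a/b$. By *overspill*, a definable property of all standard integers also holds for some nonstandard integer.

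## 3 Pumping Solutions of Word Equations

### 3.1 Length abstractions up to a factor

The following is our main result.

**Theorem 1.** *Given a string formula $E$, a set $X_0$ of its variables and a rational $\rho>1$, one can compute a semilinear set that is $\rho$-close to $\mathrm{Len}_{X_0}(E)$.*

For example, divisibility arises in length abstractions [11]. If $K$ is an integer with $K\ge1/(\rho-1)$, the set $\{(a,b):a\ge1,\ a\mid b\}$ is $\rho$-close to
$$\{(a,ka):a\ge1,\ k\le K\}\ \cup\ \{(a,b):a\ge1,\ b\ge Ka\}.$$

This section provides the elementary tools and states the key proposition. The proof of Theorem 1 is completed in Section 5.3.

### 3.2 Periodic factors

Let $\sigma$ solve a system with $n$ equations, let $p$ be primitive, and let $t\ge(\omega+6)|p|$. Let $\mathcal R$ be the set of $p$-runs of length at least $t$ in the words $\sigma(x)$.

For an equation $x=yz$, each such run of $\sigma(y)$ or $\sigma(z)$ lies in a unique such run of $\sigma(x)$. Call $c\in\mathbb N^{\mathcal R}$ *balanced* if, for every equation $x=yz$ and every run $r\in\mathcal R$ of $\sigma(x)$, the entry $c_r$ is the sum of the entries of the runs of $\sigma(y)$ and $\sigma(z)$ lying in $r$.

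If $c$ is balanced, inserting $\omega c_r$ periods into each run $r$ gives another solution. Indeed, the insertions can be made away from the ends of the runs and slid along them. They preserve $\mu$ because each run contains $p^\omega$ away from its ends. For the same reasons, we may delete $\omega c_r$ periods from each run $r$, provided at least $t$ letters remain.

**Lemma 2.** *There is a constant $C$, computable from $n$, with the following property. There are $\lambda_j\in\mathbb N$ and nonzero balanced vectors $c^j$ with entries at most $C$, at most $C$ of them nonzero at any one run, such that*
$$t\ \le\ |r|-\sum_j\lambda_jc^j_r\ \le\ Ct\qquad(r\in\mathcal R).$$

*Proof.* Put $a_r=|r|-t$. If $r$ does not cross the cut, its balance equation says that two entries are equal, and $a$ satisfies it. Identify all such pairs of entries.

At most two runs cross each cut. So at most $2n$ equations remain, in at most $6n$ unknowns, with a matrix $B$ whose entries lie in $[-2,1]$. We have $Ba=b$, where every entry of $b$ lies in $[0,t]$.

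The monoid of pairs $(a',b')$ of natural vectors with $Ba'=b'$ has a computable finite generating set, and there are finitely many possible $B$. Write $(a,b)$ as a sum of generators. At most $2nt$ summands have $b'\ne0$, and together they contribute $O(t)$ to each entry. The other summands are balanced. Each unknown that occurs in none of the remaining equations gives a balanced indicator vector. ∎

### 3.3 Short solutions with prescribed values

**Lemma 3.** *From a string formula one can compute $K$ with the following property. For every solution $\sigma$ and every $D\ge1$, there is a solution with all lengths at most $KD$ that agrees with $\sigma$ on every variable $x$ with $|\sigma(x)|\le D$.*

*Proof.* It suffices to treat systems. Among the solutions with the prescribed values, choose one of least total length, and call it $\sigma$ again.

Apply Lemma 2 with $|p|\le D$ and $t=(\omega+6)D$. If some $\lambda_j\ge\omega|p|$, we could delete $\omega c^j_r$ periods from each run $r$, contradicting minimality. Hence all runs of period at most $D$ have length at most $K_1D$, with $K_1$ computable. Put $L=(K_1+1)D$. Then two occurrences of the same word of length $L$ are more than $D$ apart.

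Call $x$ *large* if $|\sigma(x)|\ge L$, and keep the values of all other variables. Let $W$ consist of the prefixes and suffixes of length $L$ of the large values. Split each large value at every position where a word of $W$ starts. This writes $\sigma(x)$ as a sequence $x^\circ$ of *blocks* followed by its suffix of length $L$.

Regard blocks as letters. An equation $x=yz$ with $x$ large becomes $x^\circ=y^\circ c\,z^\circ$, where $y^\circ$ or $z^\circ$ is omitted if that variable is not large. The constant $c$ spells at most $L$ letters, so it has at most $2|X|(K_1+2)$ blocks. The constraint on $\mu(\sigma(x))$ becomes a regular constraint on $x^\circ$. Any solution of these new constraints gives a solution of the original system once the fixed suffixes are appended.

A block that occurs in no constant $c$ may be replaced by a fixed shortest word with the same image under $\mu$, which has length at most $|M|$. Up to renaming letters, the new formula therefore belongs to a computable finite list. Decide each formula in the list and find a solution of each satisfiable one. This bounds the number of blocks needed, and each block has length at most $\max(L,|M|)$. ∎

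### 3.4 Schemes

A *scheme* $h$ consists of a finite set $Y$ of new variables, distinguished variables $w_1,\dots,w_m\in Y$, and an expression $h(x)$ for each $x\in X$. Each expression is a product of variables from $Y$ and formal powers $w_i^{k_i}$. The *size* $|h|$ is the total number of factors. Each $k\in\mathbb N^m$ gives a substitution $h_k:X\to Y^*$.

The *direction* $d_i\in\mathbb N^X$ counts the occurrences of $w_i^{k_i}$ in each $h(x)$. Thus every $\tau:Y\to A^*$ satisfies
$$|\tau h_k(x)|=|\tau h_0(x)|+\sum_i k_i\,|\tau(w_i)|\,d_{i,x}.\tag{1}$$
We call $\tau$ *admissible* for a system $E$ if all $\tau(w_i)$ are nonempty and $\tau h_k$ solves $E$ for every $k$.

**Lemma 4.** *Admissibility is defined by a string formula computable from $E$ and $h$.*

*Proof.* It suffices to impose $E$ for all $k$ with $\|k\|\le\max(|h|,2\omega)$. For the constraints on $\mu$, this follows from the choice of $\omega$.

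For the equations, vary one exponent $k_i$ at a time, and read words as integers in base $|A|+1$ with nonzero digits. Each side of an equation is then a polynomial of degree at most $2|h|$ in $(|A|+1)^{k_i|\tau(w_i)|}$. Equality of lengths at $k_i=0,1$ shows that both sides contain the same number of powers $w_i^{k_i}$, so both degrees are at most $|h|$. Agreement at $|h|+1$ values therefore implies agreement everywhere. ∎

The next proposition says that the length vector of a very long solution is almost a sum of directions in which that solution can be pumped.

**Proposition 5.** *Let $E$ be a standard system and $\rho>1$ a standard rational. In any model of PA, let $\sigma$ be a solution whose greatest length $N$ is nonstandard. Let $X_1$ be the set of variables $x$ with $N=O(|\sigma(x)|)$.*

*Then there are a standard scheme $h$, an admissible $\tau$ with $\tau h_0=\sigma$, and numbers $t_i$ in the model, such that every $d_i$ vanishes outside $X_1$ and $\sum_i t_id_i$ is $\rho$-close on $X_1$ to the length vector of $\sigma$.*

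We prove it in Sections 4, 5.1 and 5.2.

## 4 Reduction to Systems of Translations

Fix the data of Proposition 5. Variables in $X_1$ are *long*, and the other variables of $E$ are *short*.

### 4.1 Windows and scales

For each long $x$, add an equation $x'=xx''$ with fresh variables and $|\sigma(x'')|=N$. These equations serve only to extend words to the right.

A *window* is an occurrence of a nonempty factor in the value of a variable. Each equation $x=yz$ identifies the windows of $\sigma(y)$ and $\sigma(z)$ with windows of $\sigma(x)$. A *class* is a class of the equivalence relation generated by these identifications. Corresponding subwindows of equivalent windows are equivalent, so classes have well-defined prefixes and suffixes.

Replace every letter of $\sigma$ by the class of its one-letter window, and let $\mu$ act through the original letter. It suffices to prove the proposition for this solution, since the letters can be renamed back.

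Let $G_s$ be the directed graph whose vertices are the classes of length $s$ and whose edges are the classes of length $s+1$. An edge leads from its prefix to its suffix. This is a Rauzy graph in which equality of factors is replaced by equivalence. A vertex is *branching* if it has at least two outgoing edges.

For an equation $P:x=yz$ and $\varepsilon\in\{0,1\}$, let $P[s,\varepsilon]$ be the window of $\sigma(x)$ formed by the last $s$ letters of $\sigma(y)$ and the first $\varepsilon$ letters of $\sigma(z)$, if it exists.

**Lemma 6.** *Every edge leaving a branching vertex of $G_s$ contains a window $P[s,1]$.*

*Proof.* Take windows in two distinct edges leaving the vertex, and a chain of identifications between their prefixes of length $s$. Try to carry the extra letter of the first window along the chain. This must fail, because the edges are distinct. It can fail only on passing from $x$ to $y$ in an equation $x=yz$, when the extra letter is the first letter of $\sigma(z)$. ∎

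The mirror statement also holds. A vertex with no outgoing edge contains a suffix of some value, and one with no incoming edge contains a prefix. Hence all degrees in $G_s$ are finite, and only finitely many vertices have in-degree or out-degree different from one.

For all $P,P',\varepsilon$, consider the largest $s$ for which $P[s,\varepsilon]$ and $P'[s,\varepsilon]$ are equivalent. Among these finitely many numbers, the lengths of the variables, and the number 1, let $D$ be the largest that is $\ll N$. Lemma 6 gives the following separation property.

> **(S)** Let $D<s\le s'\ll N$. Distinct branching vertices of $G_{s'}$ have distinct suffixes of length $s$. Distinct edges leaving such a vertex have distinct suffixes of length $s+1$.

To choose the scales, put $\Psi(a)=\sum_x a_x^2/|a|$ for nonnegative vectors $a$, with $\Psi(0)=0$. This function is homogeneous and Lipschitz, and $\Psi(a)\le|a|$. For nonzero $a,b$,
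$$\Delta(a,b):=\Psi(a)+\Psi(b)-\Psi(a+b)=\frac{|a||b|}{|a|+|b|}\sum_x\Big(\frac{a_x}{|a|}-\frac{b_x}{|b|}\Big)^2 .$$
So $\Psi$ is subadditive, and $\Delta(a,b)=0$ only if $a$ and $b$ are proportional.

For a class $v$, let $\nu_0(v)\in\mathbb N^{X_1}$ count its windows in each long variable. Put $Q(s)=\sum_v\Psi(\nu_0(v))$, summing over the classes of length $s$. Then $0\le Q(s)\le|X|N$.

Take any nonstandard $H$ with $H^{H+2}D\le N$; one exists by overspill. For $0\le j\le H$, put $s_j=\lfloor N/H^{H+1}\rfloor H^j$. By the pigeonhole principle, some $1\le j<H$ satisfies $Q(s_j)-Q(s_{j-1})\le|X|N/(H-1)$. Put $\ell'=s_{j-1}$, $\ell=s_j$ and $\Lambda=s_H$. Then
$$D\ll\ell'\ll\ell\ll\Lambda\ll N .$$
From now on, *small* means $\ll\ell$ and *negligible* means $\ll N$.

All but $O(\ell)$ windows of length $\ell'$ in the long variables extend to length $\ell$. Consider any coded family of disjoint pairs $(v,v')$ of classes of length $\ell$ such that the members of each pair have the same prefix of length $\ell'$. Subadditivity gives
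$$\sum_{(v,v')}\Delta(\nu_0(v),\nu_0(v'))\ \le\ Q(\ell)-Q(\ell')+O(\ell)\ \ll\ N.\tag{2}$$

### 4.2 A forest of identifications

A path in $G_\Lambda$ spells a word in which every window of length at most $\Lambda+1$ has a well-defined class.

**Lemma 7.** *At most one edge leaving a given vertex of $G_\Lambda$ begins a closed path of length at most $\ell$.*

*Proof.* Suppose that $e,e'$ begin closed paths at $v$ of lengths $i,j\le\ell$. List the subwindow classes of length $\ell+1$ in $v$ as $\dots,c_{-1},c_0$. Let $c_1,c_1'$ be the suffixes of $e,e'$ of that length. The list has period $i$ when extended by $c_1$, and period $j$ when extended by $c_1'$. Hence
$$c_1=c_{1-i}=c_{1-i-j}=c_{1-j}=c_1',$$
and (S) gives $e=e'$. ∎

At each vertex of $G_\Lambda$ that has outgoing edges, call one of them *preferred*, choosing the edge of Lemma 7 if it exists. There are finitely many non-preferred edges, and a path of length at most $\ell$ uses each at most once.

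A vertex without outgoing edges is a suffix of some $\sigma(x'')$, whose letters occur in no original variable. It therefore cannot be reached in fewer than $\Lambda$ steps from a window of an original variable. So all continuations used below exist.

Write $G=G_\ell$. The *word* of a path in $G$ is the sequence of first letters of its vertices. We define two kinds of paths in $G$.

- Let $x$ be long. Continue $\sigma(x)$ along preferred edges from its last window of length $\Lambda$. The path $\pi_x$ lists the classes of the windows of length $\ell$ that start at the positions of $\sigma(x)$. Its word is $\sigma(x)$.
- Let $\gamma$ be a path in $G_\Lambda$ from $v$, of length at most $\ell$. Continue it along preferred edges. The path $T(\gamma)$ lists the classes of the windows of length $\ell$ that start at the last $\ell$ positions of $v$. For the empty path we write $T(v)$.

For each non-preferred edge $e$ leaving a vertex $v$, the pair $(T(v),T(e))$ is a *band*, and the two paths are its *sides*. Join their $i$-th vertices from the end by a *link* of *level* $i$. The ends of such a link have the same prefix of length $i$, and in particular the same first letter.

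**Lemma 8.** *The links of levels strictly between $D$ and $\ell$ form a forest.*

*Proof.* Suppose there is a cycle, and let $i$ be the least level on it. All its vertices have the same prefix of length $i$. By (S), all its links of level $i$ come from edges leaving one branching vertex.

Take such a link, coming from the edge $e$. Consider the vertices whose prefix of length $i+1$ is the suffix of $e$. By (S), the chosen link has exactly one end in this set, and no other link of level $i$ on the cycle has an end in it. Links of higher level preserve the prefix of length $i+1$. So the cycle crosses the boundary of this set exactly once, which is impossible. ∎

The bands account for all the equations.

**Lemma 9.** *Let $x=yz$ be an equation of $E$ with $x$ long.*

1. *If $z$ is long, then $\pi_x$ ends with $\pi_z$.*
2. *If $y$ is long, then the first $|\sigma(y)|$ vertices of $\pi_x$ are obtained from $\pi_y$ in finitely many steps. Each step replaces a final segment, which is an initial segment of one side of a band, by the corresponding segment of the other side.*

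*Proof.* For (1), the values of $x$ and $z$ end in the same class of length $\Lambda$.

For (2), let $v$ be the last class of length $\Lambda$ in $\sigma(y)$. Let $\gamma$ be the path from $v$ that follows $\sigma(x)$ for $\min(|\sigma(z)|,\ell)$ steps. We must change the final segment $T(v)$ of $\pi_y$ into $T(\gamma)$.

Let $\gamma_j$ consist of the first $j$ edges of $\gamma$, let $v_j$ be its last vertex, and let $e$ be the next edge. If $e$ is preferred, then $T(\gamma_j)=T(\gamma_{j+1})$. Otherwise these two paths share their first $j$ vertices, and their remaining vertices are initial segments of $T(v_j)$ and $T(e)$ respectively. The second case occurs finitely often. ∎

Let $\nu(v)\in\mathbb N^{X_1}$ count the occurrences of $v$ in the paths $\pi_x$. Then $\sum_v\nu(v)$ is the length vector of $\sigma$ on $X_1$. The counts $\nu$ and $\nu_0$ differ by $O(\ell)$ in total, so (2) also holds for $\nu$.

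### 4.3 Passing to real intervals

*Mark* the vertices of $G$ whose in-degree or out-degree is not one. Also mark the first and last vertices of the paths $\pi_x$, of the sides of bands, and of the intermediate paths in Lemma 9. An *arc* is a maximal path of unmarked vertices following a marked vertex. There are finitely many marks and arcs. All the paths just listed traverse arcs in full, so $\nu$ is constant on each arc.

An arc is small, *huge* (of length $\gg\ell$), or else *medium*. Bands do not meet huge arcs. Each medium or huge arc is traversed $O(N/\ell)$ times by the paths $\pi_x$.

Represent a medium arc of length $m$ by an open interval of length $\mathrm{st}(m/\ell)$. Its $i$-th vertex lies *over* the point at distance $\mathrm{st}(i/\ell)$ from the left end. Let $\Omega$ be the union of these intervals, placed in $\mathbb R$ with disjoint closures.

Suppose one side of a band traverses a medium arc. Meanwhile the other side meets medium arcs finitely often, and otherwise stays in the small set of vertices that are marked or lie on small arcs. This divides the traversal into finitely many stretches.

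- A non-small stretch opposite a medium arc defines a translation between two subintervals of $\Omega$. These translations, each counted once, are our generators.
- A non-small stretch opposite the small set defines a subinterval of $\Omega$, which we call an *exit*.

Suppose a point of $\Omega$ lies in no exit and is not an endpoint of a base or an exit. Then the links at a vertex over it correspond exactly to the bases containing it. Moreover, every finite path in an orbit lifts, from any vertex over its first point, to a path of links whose levels are non-small and less than $\ell$.

To each interval under consideration we assign a segment of vertices lying over it, and hence a word. The choice affects only small pieces at the ends. Call the interval *periodic* if its word, apart from small pieces at the ends, is $p$-periodic for some small $p$.

Periodic intervals arise in two ways.

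- *Exits.* Along an exit, the opposite side repeats a vertex within a small number of steps. That window has a small period, and the rest of the stretch spells a prefix of it. So exits are periodic.
- *Cycles.* By Lemma 8, the lift of a cycle in an orbit is not closed. It ends at a small nonzero distance from its start. Translating the lift shows that this distance is a period throughout the interval on which the cycle is defined.

Apply Imanishi's theorem. Subdivide the families of finite orbits so that each of their intervals is contained in, or disjoint from, each exit.

**Lemma 10.** *Every component is of one of the following kinds.*

1. *Periodic: all its intervals are periodic.*
2. *Free: it is a family of finite orbits, and each orbit lifts bijectively to finite sets of vertices that are closed under links.*
3. *Aperiodic: it is minimal, contains no periodic interval, meets no exit, and all its orbits are trees.*

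*Proof.* A family of finite orbits is periodic if it has a cycle or meets an exit, and it is free otherwise.

Suppose a minimal component contains a $p$-periodic interval, with $p$ small. Every orbit enters that interval, so every point has a $p$-periodic neighbourhood. Overlapping neighbourhoods share more than $|p|$ letters. By compactness and overspill, each interval of the component is periodic. If the component contains no periodic interval, it has neither exits nor cycles. ∎

We also count each huge arc as a free component, with a single interval and one-point orbits. We discard the free components met by no $\pi_x$.

In a free interval, the letters away from the ends are pairwise distinct. Indeed, positions with the same letter are joined by a chain of identifications. By Lemma 9, each step between long variables moves the corresponding vertex along links. The chain cannot enter a short variable, since that requires a vertex at a small distance from an end of some $\pi_x$. So it stays in one lifted orbit, which meets the interval once.

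Consequently, in free and aperiodic components alike, every factor with a small period is itself small.

## 5 Approximation via Presburger Arithmetic

### 5.1 Pumping a minimal component

A *pump* consists of distinct points $a,b$ of one orbit, a finite multiset $Z$ of points of that orbit with $b\in Z$, and a base $\beta$ containing $a$ and $b$. For each base $\alpha$, put $Z_\alpha=Z\cap\alpha$, except that in $Z_\beta$ one copy of $b$ is replaced by $a$. We require:

- **(P1)** the closed interval between $a$ and $b$ contains no endpoint of a base, and its interior contains no point of $Z$;
- **(P2)** every generator $\alpha\to\alpha'$ maps $Z_\alpha$ onto $Z_{\alpha'}$.

We will insert powers of the word between $a$ and $b$ at the points of $Z$. Such a power can be inserted at $a$ or at $b$ with the same result, which explains the exception for $\beta$.

**Lemma 11.** *Let $U$ be a minimal component whose orbits are trees, and let $J_1,J_2\subseteq U$ be open intervals. There is a pump in $U$ such that its orbit contains no endpoint of a base, $Z$ meets $J_1$, and some composition of generators and their inverses maps the closed interval between $a$ and $b$ into $J_2$.*

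*Proof.* Consider a one-sided germ in $U$ at a point of $\overline U$. It has infinitely many images under compositions, since otherwise nearby points would have finite orbits. As $\overline U\setminus U$ is finite, some image is based at a point of $U$, and the orbit of that point meets both $J_1$ and $J_2$.

By compactness, all but finitely many points of $U$ are therefore covered by finitely many intervals, each of which can be mapped into $J_1$ and into $J_2$. Let $R_0$ bound the lengths of the compositions used. Call the endpoints of these intervals, of $J_1$, of the bases and of the intervals of $U$ *special*.

Choose an orbit $\mathcal T$ in $U$ without special points. It is an infinite tree of bounded degree. Its balls grow polynomially, because translations commute. A *branch* at a point is a connected component of $\mathcal T$ minus that point. Each branch is entered through one base containing the point.

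If the finite branches have bounded depth, choose $R\ge R_0$ greater than that bound. Otherwise put $R=R_0$. Split $U$ into finitely many open *cells* by deleting all points within $R$ steps of a special point. A composition of length at most $R$ is defined on all of a cell or on none of it, and its image lies inside $J_1$ or is disjoint from $J_1$. Each cell can be mapped into $J_2$. We construct a pump with $a,b$ in one cell.

*Case 1: finite branches have unbounded depth.* A long descending path in a finite branch visits some cell twice. So there are a point $a$ and a finite branch $B$ at $a$ that meets the cell of $a$. Let $\beta$ be the base at $a$ leading into $B$. Among the points of $B$ in this cell, let $b$ be closest to $a$ in $\mathbb R$.

- If the base at $b$ leading towards $a$ is not $\beta$, let $Z$ be $B$ with the $\beta$-branch at $b$ removed.
- If it is $\beta$, let $Z$ be $B$ together with a second copy of $b$ and of all its descendants.

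In both cases, all edge ends at $Z$ are paired with each other, with two exceptions: the end of the edge coming from $a$, and one end through $\beta$ at $b$. Replacing $b$ by $a$ in $Z_\beta$ pairs these two. This proves (P2), and (P1) follows from the choice of $b$.

*Case 2: finite branches have bounded depth.* Now the cell of a point determines which bases lead to infinite branches. Some point has two infinite branches, since otherwise following the unique infinite branch would leave arbitrarily deep finite branches behind. The points with at least two infinite branches form a subtree of minimum degree at least two. By polynomial growth, this subtree contains arbitrarily long paths whose points have exactly two infinite branches.

Take such a path with $m$ points, and let $\kappa$ be the number of cells. Some cell is visited at least $m/\kappa$ times. At least $m/(2\kappa)-1$ pairs of consecutive visits are at most $2\kappa$ steps apart. Their displacements are nonzero and belong to a fixed finite set. So for large $m$, the visits are not monotone in $\mathbb R$.

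Hence there are three consecutive visits whose middle one does not lie between the other two. Each visit uses the same two bases, in one of two orders. Two of the three visits use them in the same order. Call the earlier one $a$ and the later one $b$, and let $\beta$ be the base through which both leave.

Let $Z$ consist of the points of the path after $a$ up to and including $b$, together with their finite branches. Then (P2) holds as in Case 1. Points of those finite branches have only one infinite branch, so they lie in other cells. The choice of the three visits now gives (P1).

*The multiset $Z$ meets $J_1$.* We show by induction on $j\le R_0$ that $Z$ meets $J_1$ whenever a composition of length $j$ takes a point of $Z\cup\{a\}$ into $J_1$. The points $a$ and $b$ are interchangeable here, since they lie in one cell. This settles $j=0$. For $j>0$, it lets us assume that the point lies in $Z_\alpha$, where $\alpha$ is the base used first. By (P2), its image lies in $Z\cup\{a\}$, which completes the induction. Finally, some composition of length at most $R_0$ takes $b$ into $J_1$. ∎

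### 5.2 Combining the pumps

We now prove Proposition 5. Choose the segments assigned to the intervals so that they partition each medium arc. The *mass* of a component is the sum of $\nu(v)$ over its vertices.

For a finite multiset $Z$ of vertices and a word $w$, *inserting $w^k$ at $Z$* means the following. In each long $\sigma(x)$, insert $w^k$, with multiplicity, before every position whose vertex in $\pi_x$ belongs to $Z$. The direction of this operation is $d=\sum_{v\in Z}\nu(v)$.

**Free components.** Take $|M|+1$ consecutive letters in the middle of an interval. Two of their nonempty suffixes, $ws$ and $s$ with $w$ nonempty, have the same image under $\mu$. Let $Z$ be the lifted orbit of the vertex where $s$ starts. Then $s$ starts at every vertex of $Z$, and $\mu(ws)=\mu(s)$. Up to a negligible error, the mass of the component is $d$ times the number of vertices in the interval.

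**Aperiodic components.** Let $U$ be aperiodic, with mass that is not negligible. For a medium arc $I$, put $\theta(I)=\mathrm{st}(\ell\,\nu(I)/N)$.

Let $I\ne I'$ be arcs meeting $U$. By minimality, a composition maps a subinterval of $I$ into $I'$. Its lifts give a non-small number of disjoint pairs of vertices. The members of each pair are joined by links of non-small levels, so they have the same prefix of length $\ell'$. By (2), $\Delta(\theta(I),\theta(I'))=0$. Thus all nonzero vectors $\theta(I)$ on $U$ are proportional. Let $J_1$ be an interval of $U$ on which $\theta\ne0$.

Among the non-small factors of the words of intervals of $U$, choose one whose image under $\mu$ generates a maximal two-sided ideal. All its non-small factors generate the same ideal. Let $J_2$ be the open interval under it.

Apply Lemma 11, and lift the finite subtree spanned by $Z\cup\{a\}$. Let $u$ be the word from the first of $a,b$ up to, but excluding, the second. Choose a non-small word $s$ that starts at every vertex of $Z\cup\{a\}$. Take it short enough to stay inside the arcs, and so that $us$ is still mapped into $J_2$.

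The word $us$ begins with $s$, and their images generate the same ideal. By stability, $\mu(s)=\mu(u)\mu(s)m$ for some $m\in M$. Iterating gives $\mu(s)=\mu(u)^\omega\mu(s)m^\omega$, and hence $\mu(u^\omega s)=\mu(s)$.

We insert powers of $w=u^\omega$ at $Z$. Since $Z$ meets $J_1$, the vector $\mathrm{st}(\ell d/N)$ is nonzero and proportional to the vectors $\theta(I)$ on $U$. So the mass of $U$ is a multiple of $d$, up to a negligible error.

**Runs.** Call a position of a long variable *residual* if its vertex is marked, lies on a small arc, or belongs to a periodic component. Let $\mathcal P$ be a finite set of pairwise non-conjugate primitive words representing the small periods of the periodic components and of the marked vertices.

Choose a small $t\ge\ell'$ with $t\ge(\omega+6)|p|$ for all $p\in\mathcal P$. Require also that $t$ exceed the length of every $p$-periodic factor, for $p\in\mathcal P$, of an interval of a free or aperiodic component. Consider all $p$-runs of length at least $t$, for $p\in\mathcal P$. None occurs in a short variable.

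These runs meet a traversal of a free or aperiodic interval only within $t$ positions of its ends. There are $O(N/\ell)$ such traversals, so the runs cover negligibly many non-residual positions.

Conversely, all but negligibly many residual positions lie in runs of length at least $\eta\ell$, for some standard $\eta>0$:

- A traversal of a periodic interval lies in such a run, apart from its small ends.
- A marked vertex with a small period begins a periodic factor of length $\ell$, which covers any small arc following it. Only the last $\ell$ positions of each variable are exceptions.
- A marked vertex without a small period occurs $O(N/\ell)$ times. It and the small arcs following it contribute negligibly.

Distinct runs overlap only within $2\max_{p\in\mathcal P}|p|$ letters of their ends. So at least a third of each run lies in no other run. It follows that the runs shorter than $\eta\ell$ have negligible total length. Moreover, in each variable, the total length of the runs equals the number of residual positions up to a negligible error.

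Apply Lemma 2 for each $p\in\mathcal P$. It holds in the model, since the finite generation used in its proof is expressed by true Presburger sentences. For each $c^j$, insert $c^j_r$ powers of $p^\omega$ into each run $r$, all with one common exponent. Place them before an occurrence of $p^\omega$, at distance at least $2\max_{p\in\mathcal P}|p|$ from the ends of $r$.

The error in Lemma 2 is at most $\min(|r|,Ct)$ for each run $r$, so it is negligible in total. Thus the directions of these insertions, with coefficients $\lambda_j$, account for the residual positions.

**The scheme.** Perform all these insertions together, with a separate exponent for each chosen multiset $Z$ and each $c^j$. Name each inserted word, and each factor between insertion points, by a variable. This gives a scheme $h$ and an assignment $\tau$ with $\tau h_0=\sigma$. Its directions vanish outside $X_1$. A combination of them with natural coefficients equals the length vector on $X_1$ up to a negligible error, and so is $\rho$-close to it.

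We check that $\tau$ is admissible. Each inserted word $w$ is followed by a word $s$ with $\mu(ws)=\mu(s)$. Performing the insertions from left to right therefore preserves $\mu$.

Now consider an equation $x=yz$ with $x$ long, and start from $\sigma(y)\sigma(z)$ with its insertions.

- The insertions in runs can be slid to those of $\sigma(x)$, because the vectors $c^j$ are balanced.
- If $z$ is long, the insertions at the multisets $Z$ in $\sigma(z)$ already agree with those of $\sigma(x)$, by Lemma 9(1).
- If $y$ is long, follow the steps of Lemma 9(2). Each replaced segment starts and ends at marked vertices, and all links at the multisets $Z$ come from generators. In a free component, the insertions on the two sides of a band agree. In an aperiodic component, (P1) and (P2) show that they agree after powers of $u$ are slid across occurrences of $u$.
- If $y$ or $z$ is short, its positions in $\pi_x$ lie at a small distance from a marked vertex, so they meet no multiset $Z$.

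No slide crosses another insertion, except one of the same word. Indeed, components are disjoint, and the runs stay out of the interiors of free and aperiodic intervals. Hence the equation holds for all exponents. Equations with $x$ short are unchanged.

Finally, $|h|=O(N/\ell')$, so $|h|\le H^{H+2}$. The properties required of a scheme in Proposition 5, other than being standard, are definable. So there is a least size $B$ of a scheme that has them. If $B$ were nonstandard, overspill would let us choose $H$ with $H^{H+2}<B$, a contradiction. This proves Proposition 5. ∎

### 5.3 Computing the semilinear set

We prove Theorem 1 by induction on $|X_0|$, for all string formulas at once. The case $X_0=\emptyset$ is satisfiability. By taking unions, we may assume that $E$ is a system.

Let $K$ be given by Lemma 3. Call a solution *tight* if all its lengths are at most $K\max(1,\max_{x\in X_0}|\sigma(x)|)$. Every vector of $\mathrm{Len}_{X_0}(E)$ comes from a tight solution.

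A *candidate* is a pair $(h,X_1)$ in which $X_1$ meets $X_0$ and all directions of $h$ vanish outside $X_1$. For a candidate, put $X^+=X_0\cap X_1$ and $X^-=X_0\setminus X_1$. Let $E_h$ be the formula of Lemma 4 together with the equations $x=h_0(x)$.

By induction, compute a semilinear set $S^-$ that is $\rho$-close to $\mathrm{Len}_{X^-}(E_h)$. Let $K_h$ be the constant of Lemma 3 for $E_h$, and choose an integer
$$F\ \ge\ \frac{|h|\,K_h\,\rho}{1-1/\rho}.$$
Define $S(h,X_1)$ to consist of the pairs $(s^+,s^-)$ such that:

- $s^-\in S^-$;
- $s^+$ is the restriction to $X^+$ of some $\sum_i t_id_i$ with $t_i\in\mathbb N$;
- every coordinate of $s^+$ is at least $F(1+\|s^-\|)$.

This set is effectively semilinear.

*Every point of $S(h,X_1)$ is $\rho$-close to a vector of $\mathrm{Len}_{X_0}(E)$.* Choose an admissible $\tau$ such that the lengths of $\tau h_0$ on $X^-$ are $\rho$-close to $s^-$. By Lemma 3, we may assume that all values of $\tau$ have length at most $K_h\rho(1+\|s^-\|)$. Put $k_i=\lfloor t_i/|\tau(w_i)|\rfloor$. By (1), the solution $\tau h_k$ has the same lengths on $X^-$, and for $x\in X^+$,
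$$\big|\,|\tau h_k(x)|-s^+_x\big|\ \le\ |h|\,K_h\,\rho\,(1+\|s^-\|)\ \le\ (1-1/\rho)\,s^+_x .$$
This proves the claim.

Say that a candidate *covers* a solution $\sigma$ if:

- $\sigma=\tau h_0$ for some admissible $\tau$;
- some $\sum_i t_id_i$ is $\rho$-close on $X^+$ to the length vector of $\sigma$, and its coordinates in $X^+$ are at least $F\rho(1+\max_{x\in X^-}|\sigma(x)|)$.

Here an empty maximum is zero. If $\sigma$ is covered, its length vector on $X_0$ is $\rho$-close to a point of $S(h,X_1)$. For each candidate, covering is expressed by a computable formula of arithmetic, in which $F$ appears as a numeral.

*Finitely many candidates suffice, and they can be found.* In any model of PA, take a tight solution with nonstandard greatest length $N$, and apply Proposition 5. Tightness ensures that $X_1$ meets $X_0$. The number $F$ is standard, and the lengths on $X^-$ are $\ll N$. So the solution is covered by a standard candidate.

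By the compactness and completeness theorems, there are a number $B$ and a finite list of candidates for which PA proves:

> every tight solution either has all lengths at most $B$ or is covered by a candidate in the list.

Enumerate numbers, lists and proofs until such a proof is found. The sentence it proves is true. Output the union of the sets $S(h,X_1)$ over the list, together with the length vectors on $X_0$ of the finitely many solutions whose lengths are at most $B$. This set is $\rho$-close to $\mathrm{Len}_{X_0}(E)$. ∎

### 5.4 Application to word equations with length constraints

**Theorem 12.** *There is an algorithm which, given a string formula $E$, a Presburger length constraint $\Phi$ and a rational $\rho>1$, terminates with one of two outputs:*

1. *the correct statement that $E\wedge\Phi$ is unsatisfiable;*
2. *a solution of $E$ whose length vector is $\rho$-close to a vector satisfying $\Phi$.*

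*Proof.* Choose a rational $\rho_0>1$ with $\rho_0^2\le\rho$, and compute a semilinear $S$ that is $\rho_0$-close to $\mathrm{Len}_X(E)$. Decide the Presburger sentence saying that some point of $S$ is $\rho_0$-close to a vector satisfying $\Phi$. If it is false, then $E\wedge\Phi$ is unsatisfiable. If it is true, a solution as in (2) exists, and enumeration finds it. ∎

All word equations, their negations and the regular constraints hold exactly in the returned solution. Congruences on lengths and constant bounds on individual lengths can be expressed by regular constraints, so they too can be enforced exactly.

For inequalities, the procedure gives an exact answer except at a single critical value. Let $\Phi_\lambda$ be a positive Boolean combination of atoms $f\le\lambda g$, where $f$ and $g$ are affine forms in the lengths with nonnegative coefficients. Every Boolean combination of linear inequalities can be written as $\Phi_1$. Put
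$$\lambda^*=\inf\{\lambda>0: E\wedge\Phi_\lambda\text{ is satisfiable}\}\in[0,\infty].$$

**Corollary 13.** *There is a sound procedure which, given $E$, $\Phi_\lambda$ and a rational $\lambda>0$, decides satisfiability of $E\wedge\Phi_\lambda$ whenever $\lambda\ne\lambda^*$.*

*Proof.* Search for an exact solution, and in parallel run the algorithm of Theorem 12 with $\rho=1+1/j$ for $j=1,2,\dots$. If $\lambda>\lambda^*$, the search succeeds. If $\lambda<\lambda^*$, then eventually $\lambda\rho^2<\lambda^*$. An output of type (2) would satisfy $\Phi_{\lambda\rho^2}$, so the algorithm then reports unsatisfiability. ∎

The tolerance cannot be removed. Theorem 1 is false for $\rho=1$ by [11], and Theorem 12 is false for $\rho=1$ by [7].

## 6 Future Work

Our algorithm searches for proofs, so its complexity is open. A quantitative version of Lemma 11 would be a first step towards explicit bounds, and possibly towards an acceleration rule for string solvers. We also do not know whether the critical case of Corollary 13 is decidable for a single inequality such as $|x|\le|y|$. Finally, extending Theorem 1 to free groups would require handling reflections as well as translations.
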